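\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[width=15cm,height=24cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\s}{\mathsf s}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Dimension-free stability of Gaussian H\"older inequalities]
{Dimension-free stability of the improved H\"older and reverse H\"older inequalities for Gaussian random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

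\begin{abstract}
We add a remainder term to both of the H\"older type inequalities of Chen, Dafnis and Paouris, for every admissible covariance and all nonzero exponents. The deficit controls the squared Hellinger distance to the extremizers, and the best constant is comparable to an explicit eigenvalue, up to factors that depend neither on the dimensions nor on the covariance. As applications, we obtain dimension-free stability estimates for Gaussian hypercontractivity and its reverse, for the sharp Young and reverse Young inequalities and, with no moment or convexity assumption, for the Shannon--Stam inequality.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $X_1,X_2$ be standard Gaussian vectors in $\R^n$, jointly Gaussian with cross-covariance $rI_n$, and let $(p_1-1)(p_2-1)=r^2$. For nonnegative $f_1,f_2$, the expectation $\E f_1(X_1)f_2(X_2)$ is at most $\|f_1\|_{p_1}\|f_2\|_{p_2}$ if $p_1,p_2>1$, and at least this product if $p_1,p_2<1$. Suppose that the two sides nearly agree. How close must $(f_1,f_2)$ be to an extremal pair, and how does the answer depend on $n$ and $r$? We answer this question for any number of vectors and any covariance.

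Let $(X_1,\ldots,X_m)$ be a centered Gaussian vector, $X_i\in\R^{n_i}$, with covariance $T=(T_{ij})$. After a linear change of variables in each $X_i$, we may assume that $T_{ii}=I_{n_i}$. Let $p_1,\ldots,p_m$ be nonzero and $P={\rm diag}(p_1I_{n_1},\ldots,p_mI_{n_m})$. Chen, Dafnis and Paouris \cite[Theorem 1]{CDP} proved that, for nonnegative $f_i$,
\begin{equation}\label{cdp}
\E\prod_{i=1}^mf_i(X_i)\le\prod_{i=1}^m\big(\E f_i(X_i)^{p_i}\big)^{1/p_i}\qquad\text{if }T\le P,
\end{equation}
and that the opposite inequality holds if $T\ge P$. Put $\s=1$ in the first case and $\s=-1$ in the second.

It is convenient to work with $\rho_i=f_i^{p_i}/\E f_i(X_i)^{p_i}$. Thus a \emph{tuple} $\rho=(\rho_1,\ldots,\rho_m)$ consists of probability densities with respect to the standard Gaussian measure $\gamma$, with $\rho_i>0$ a.e.\ if $p_i<0$. The deficit and the Hellinger distance are defined by
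\[
\delta(\rho)=\s\Big(1-\E\prod_{i=1}^m\rho_i(X_i)^{1/p_i}\Big),\qquad
h(\rho,\sigma)^2=\sum_{i=1}^m\int(\sqrt{\rho_i}-\sqrt{\sigma_i})^2\,d\gamma .
\]
We use the same letter $h$ for the Hellinger distance of two probability densities on any measure space. The theorem of \cite{CDP} says that $\delta\ge0$. Let $\mathcal E=\{\delta=0\}$, and let $\kappa(T,P)$ be the largest constant such that
\begin{equation}\label{stab}
\delta(\rho)\ge\kappa(T,P)\,h(\rho,\mathcal E)^2\qquad\text{for every tuple }\rho.
\end{equation}
For $y=(y_1,\ldots,y_m)$, where $y_i$ is a symmetric $k$-tensor on $\R^{n_i}$, set
\[
Q_k(y)=\s\bigg(\sum_{i}\frac{|y_i|^2}{p_i}-\sum_{i,j}\frac{\ip{y_i}{T_{ij}^{\otimes k}y_j}}{p_ip_j}\bigg).
\]
All tensor norms are Hilbert--Schmidt norms, and $|y|^2=\sum|y_i|^2$. These forms are nonnegative. Let $\lambda(T,P)$ be \emph{the smallest positive number that is an eigenvalue of $Q_1$, $Q_2$ or $Q_3$}.

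\begin{theorem}\label{main}
For all $m,\Lambda\ge1$ there is $c(m,\Lambda)>0$ with the following property. If $T\le P$ or $T\ge P$, $T\ne P$, and $|p_i|\ge1/\Lambda$ for all $i$, then
\[
c(m,\Lambda)\,\lambda(T,P)\le\kappa(T,P)\le2\,\lambda(T,P).
\]
\end{theorem}

If $T\le P$, then all $p_i\ge1$, so $\Lambda=1$ is admissible and the constant depends on $m$ alone. If $T=P$, every tuple is extremal. The constant $c(m,\Lambda)$ can be computed from the proof, but we have not tried to optimize it.

\begin{remark}\label{tensor}
The bound does not deteriorate when $(X_1,\ldots,X_m)$ is replaced by $d$ independent copies. Indeed, let $\widetilde Q_k$ be the form $Q_k$ on all tensors, symmetric or not. The $k$-th form of $T\otimes I_d$ is the restriction of $\widetilde Q_k\otimes I$ to an invariant subspace. Its eigenvalues therefore lie in a finite set independent of $d$, and $\inf_d\kappa(T\otimes I_d,P\otimes I_d)>0$.
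\end{remark}

\begin{remark}
The power $2$ in \eqref{stab} cannot be lowered; see Subsection \ref{upper}. Nor can $m$ or $\Lambda$ be removed from the constant. If $T=I$ and all $p_i=2$, then $\lambda=1/4$, while $\kappa\le1/(2m)$ because $\delta\le1$. If $m=1$ and $p_1=-1/\Lambda$, then $\lambda=\Lambda^2+\Lambda$, while moving a small mass of the constant density onto a much smaller set shows that $\kappa\le\Lambda$.
\end{remark}

\begin{example}\label{two}
Return to the opening example, with $0<r<1$. Here $Q_k$ is a $2\times2$ matrix tensored with an identity. Its trace does not depend on $k$ and is at most $4\Lambda^2$, and its determinant is $(r^2-r^{2k})/(p_1p_2)^2$. Hence, in every dimension,
\[
\lambda(T,P)\ge\frac{r^2(1-r^2)}{4\Lambda^2(p_1p_2)^2}.
\]
\end{example}

Inequality \eqref{cdp} is equivalent to the geometric Brascamp--Lieb inequality, whose extremizers were found by Valdimarsson \cite{Val}. Li and Huang \cite{LH} describe the equality cases of \eqref{cdp} and of its reverse for blocks of equal dimension. Quantitative stability for restricted exponents was proved by Christ \cite{Chr} for Young's inequality and by Bennett and Christ \cite{BC} for more general data. The closest earlier result is due to Ammari \cite{Am}: for each extremizable \emph{forward} Brascamp--Lieb datum, the deficit controls the squared Hellinger distance to the extremizers, with an unspecified constant depending on the datum. Ammari and Figalli \cite{AF} treat forward data without extremizers, which we do not consider, again with a constant depending on the datum. Since extremizable data are equivalent to geometric ones, Theorem \ref{main} contains the estimate of \cite{Am}. What is new is that it covers the reverse inequality, that it is dimension-free, and that it determines the order of the best constant uniformly in the covariance.

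We give three applications. The one to hypercontractivity is Corollary \ref{hyper}. The second concerns convolution.

\begin{theorem}\label{young}
Let $c_1+c_2+c_3=2$ and $d_i=1-c_i$. Suppose that either $(i)$ $0<c_1,c_2,c_3<1$ and $\s=1$, or $(ii)$ $c_1,c_2>1$ and $\s=-1$. Put $\mathsf A^2=\prod_i|d_i|^{d_i}|c_i|^{-c_i}$. There is $\kappa>0$, depending only on the $c_i$, such that for every $n$ and all probability densities $g_1,g_2,g_3$ on $\R^n$ (with $g_3>0$ in case $(ii)$),
\[
\s\Big(1-\mathsf A^{-n}\iint g_1(x)^{c_1}g_2(y)^{c_2}g_3(x+y)^{c_3}\,dx\,dy\Big)
\ge\kappa\inf\sum_{i=1}^3h\big(g_i,N(b_i,|c_id_i|\Sigma)\big)^2 .
\]
The infimum is over positive definite $\Sigma$ and vectors with $b_3=b_1+b_2$.
\end{theorem}

The third application uses the full uniformity of Theorem \ref{main}. Write $\mathcal H(X)=-\int f\log f$ for the entropy of a random vector with density $f$.

\begin{theorem}\label{epi}
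There is a universal constant $c>0$ such that the following holds. Let $X,Y$ be independent random vectors in $\R^n$ with densities $f,g$, and let $0<\alpha<1$. If the three entropies below are finite, then
\begin{multline*}
\mathcal H(\sqrt\alpha X+\sqrt{1-\alpha}\,Y)-\alpha\mathcal H(X)-(1-\alpha)\mathcal H(Y)\\
\ge c\,\alpha(1-\alpha)\inf_{b,b',\Sigma}\Big(h\big(f,N(b,\Sigma)\big)^2+h\big(g,N(b',\Sigma)\big)^2\Big).
\end{multline*}
\end{theorem}

Stability estimates for log-concave vectors were obtained in \cite{CFP,EM}, and \cite{CFP} shows that stability in the quadratic Wasserstein distance fails in general. Stability in $L^1$, in a fixed dimension and without moment assumptions, is proved in \cite{EGK}.

The outer scheme of our proof is known. One expands around a nearest extremizer, as in \cite{BE}, and passes from a local to a global estimate along a continuous flow, as in \cite{DEFFL,AF}. Spectral gaps on Hermite modes are also used in \cite{Am,AF}. Our local estimate is obtained differently. Instead of a Taylor expansion, whose error would have to be small compared with $\lambda$, we apply the spectral gap inside an exact formula for the deficit. All nonlinear errors then arise after the division by $\lambda$.

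Section \ref{prelim} describes the extremizers and collects the probabilistic tools. Theorem \ref{main} is proved in Section \ref{proof}, and the applications are derived in Section \ref{appl}.

\section{The geometry of the extremizers and two lemmas}\label{prelim}

\subsection{The geometric formulation}
Put $c_i=1/p_i$. Factoring $T=UU^*$, we may identify $\R^{n_i}$ with a subspace $E_i$ of some $\R^n$ and assume that $X_i=\Pi_iG$, where $\Pi_i$ is the orthogonal projection onto $E_i$ and $G$ is standard Gaussian in $\R^n$. We allow $E_i=\{0\}$, and we regard functions on $E_i$ as functions on $\R^n$ through $\Pi_i$. Then
\[
Q_k(y)=\s\Big(\sum c_i|y_i|^2-\Big|\sum c_iy_i\Big|^2\Big).
\]
The hypothesis on $T$ and $P$ says that $Q:=Q_1\ge0$. Freezing all tensor indices but one writes $Q_k$ as a sum of values of $Q$, so $Q_k\ge0$.

From now on, $C$ denotes constants depending only on $m$ and $\Lambda$, and $\lambda\in(0,1]$ is any number such that
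\begin{equation}\label{gap}
Q_k(y)\ge\lambda\dist(y,\ker Q_k)^2,\qquad k=1,2,3.
\end{equation}
Since $\lambda(T,P)\le\Lambda+m\Lambda^2$, we can take $\lambda\ge\lambda(T,P)/C$.

Let $V=\ker(I-\sum c_i\Pi_i)$, and let $\mathcal S$ be the space of symmetric matrices that commute with every $\Pi_i$ and have range in $V$. As $Q\ge0$, we have $Q(\xi)=0$ exactly when $\nabla Q(\xi)=0$, that is, when $\xi_i=\Pi_i\sum_jc_j\xi_j$ for all $i$. Consequently
\begin{equation}\label{ker}
\ker Q_1=\{(\Pi_ib)_i:b\in V\},\qquad\ker Q_2=\{(\Pi_iR)_i:R\in\mathcal S\}.
\end{equation}
Adapting the terminology of \cite{Val}, we call
\[
K_S=\bigcap_{i\in S}E_i\cap\bigcap_{i\notin S}E_i^\perp
\]
an \emph{independent subspace} if $K_S\ne\{0\}$ and $\sum_{i\in S}c_i=1$.

\begin{proposition}\label{three}
If there is no independent subspace, then $\ker Q_3=\{0\}$.
\end{proposition}

\begin{proof}
Let $y\in\ker Q_3$, and view $Y=\sum c_jy_j$ as a bilinear map into $\R^n$. By \eqref{ker}, it takes values in $V$ and $\Pi_iY=y_i$. The symmetry of $y_i$ gives $\Pi_iY(x,x')=Y(\Pi_ix,x')=Y(x,\Pi_ix')$. Hence the span of the values of $Y$ is invariant under the $\Pi_i$, and they commute on it. If $y\ne0$, they have a common eigenvector in $V$. Such a vector lies in an independent subspace.
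\end{proof}

\subsection{Extremizers}\label{extr}
Consider the group of affine maps $\Phi(x)=Dx+b$ such that $D$ is invertible and commutes with every $\Pi_i$, and $\Phi(x)-x\in V$ for all $x$. For such a map, $b\in V$ and $DD^*=e^{2R}$ with $R\in\mathcal S$, and all pairs $(b,R)\in V\times\mathcal S$ occur. Let $\sigma^\Phi$ and $\sigma_i^\Phi$ be the densities of $\Phi(G)$ and $\Pi_i\Phi(G)$ with respect to $\gamma$. To compute them we may take $D=e^R$, and then
\begin{align*}
2\log\sigma^\Phi(\Phi x)&=|\Phi x|^2-|x|^2-2\tr R,\\
2\log\sigma_i^\Phi(\Phi x)&=|\Pi_i\Phi x|^2-|\Pi_ix|^2-2\tr(\Pi_iR).
\end{align*}
Since $I-\sum c_i\Pi_i$ annihilates $\Phi x-x$ and $R$, it follows that $\sigma^\Phi=\prod(\sigma_i^\Phi)^{c_i}$. The action $\rho_i\mapsto\sigma_i^\Phi\cdot\rho_i\circ\Phi^{-1}$ therefore preserves both $\delta$ and $h$. Let $\mathcal G\subset\mathcal E$ be the orbit of $\one=(1,\ldots,1)$. Differentiating in $(b,R)$, we see that the tangent space of $\{\sqrt\sigma:\sigma\in\mathcal G\}$ at $\one$ is
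\[
\mathcal T=\big\{(\ip{b_i}{x}+\ip{A_ix}{x}-\tr A_i)_i:\ (b_i)\in\ker Q_1,\ (A_i)\in\ker Q_2\big\}.
\]

The independent subspaces are mutually orthogonal. Let $K_0$ be the orthogonal complement of their sum. We denote by $\mathcal E_0$ the set of tuples
\begin{equation}\label{E0}
\sigma_i=\sigma_i'\prod_{S\ni i}\mu_S ,
\end{equation}
where $\mu_S$ is a positive probability density on the independent subspace $K_S$, and $\sigma'$ belongs to the family $\mathcal G$ of the subspaces $E_i\cap K_0$. Then $\prod\sigma_i^{c_i}$ is a probability density, so $\mathcal E_0\subset\mathcal E$. We shall prove that
\begin{equation}\label{goal}
h(\rho,\mathcal E_0)^2\le C\delta(\rho)/\lambda .
\end{equation}
This gives the lower bound in Theorem \ref{main}, and it shows that $\mathcal E_0$ is dense in $\mathcal E$.

Call a tuple \emph{regular} if each $\log\rho_i$ is smooth and bounded, with bounded derivatives of all orders. Every tuple is a Hellinger limit of regular tuples whose deficits converge to its own. To see this, first replace $\rho_i$ by $\rho_i\wedge N$ if $c_i>0$ and by $\rho_i\vee N^{-1}$ if $c_i<0$, and use monotone convergence. The product is now bounded, and bounded convergence allows us to truncate on the other side and mollify. The normalizing constants tend to $1$. It thus suffices to prove \eqref{goal} for regular tuples.

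\subsection{The deficit along the heat flow}
Let $B$ be a standard Brownian motion in $\R^n$ with filtration $(\F_t)$, and let $H_uf(x)=\E f(x+\sqrt uG)$. For a bounded adapted process $w$, put
\[
L^w_t=\exp\Big(\int_0^t\ip{w_r}{dB_r}-\frac12\int_0^t|w_r|^2dr\Big).
\]
Given a regular tuple, define for $0\le t\le1$
\begin{gather*}
M_i(t)=H_{1-t}\rho_i(B_t),\qquad\xi_t=\big(\nabla\log H_{1-t}\rho_i(B_t)\big)_i,\qquad v=\sum c_i\xi_i,\\
Z_t=\prod M_i(t)^{c_i},\qquad\Gamma_t=\frac12\int_0^tQ(\xi_r)\,dr .
\end{gather*}
By It\^o's formula $M_i=L^{\xi_i}$, and hence $Z=L^ve^{-\s\Gamma}$. Therefore
\begin{equation}\label{def}
\delta_t:=\s(1-\E Z_t)=\E|L^v_t-Z_t|=\frac12\E\int_0^tZ_rQ(\xi_r)\,dr,\qquad\delta_1=\delta(\rho).
\end{equation}
This is the semigroup proof of \cite{CDP}, which follows \cite{BCE,CLL}, written with martingales.

\begin{lemma}\label{hell}
For bounded adapted $w,w'$ and any stopping time $\tau\le1$,
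\[
h(L_1^w,L_1^{w'})^2\le\E\int_0^\tau(L^w_t\wedge L^{w'}_t)|w_t-w'_t|^2dt+4\,\E[L^w_\tau\wedge L^{w'}_\tau;\tau<1].
\]
\end{lemma}

\begin{proof}
Write $x=L^w$, $y=L^{w'}$ and $W=2xy/(x+y)\le2(x\wedge y)$. Since $(\sqrt x-\sqrt y)^2\le x+y-2W$, the left side is at most $2(1-\E W_1)\le2(1-\E W_\tau)+2\E[W_\tau;\tau<1]$. By It\^o's formula, the drift of $W$ is $-2x^2y^2(x+y)^{-3}|w-w'|^2$, and $4x^2y^2(x+y)^{-3}\le x\wedge y$.
\end{proof}

The next lemma is in the spirit of the lower deviation bounds for convex functions in \cite{PV,Chen}. We will combine it with the standard bound $\nabla^2\log H_uf\ge-I/u$ for positive $f$.

\begin{lemma}\label{neg}
Let $q\ge1$, and let $\varphi$ be smooth and bounded, with $\nabla^2\varphi\ge-I/(4q)$ and $\E e^{\varphi(G)}=1$. Then $\log\E e^{-q\varphi(G)}\le-3q^2\,\E\varphi(G)$.
\end{lemma}

\begin{proof}
The Bou\'e--Dupuis formula \cite{BD} states that, for bounded $\psi$,
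\[
\log\E e^{\psi(B_1)}=\sup_w\big(\E\psi(B_1+W)-I(w)\big),\qquad W=\int_0^1w_t\,dt,\quad I(w)=\frac12\E\int_0^1|w_t|^2dt,
\]
where $w$ ranges over adapted processes. Let $\epsilon=1/(2q)$ and $\beta=1/(4q)$. The convexity of $\varphi+\beta|\cdot|^2/2$ gives
\[
(1+\epsilon)\varphi(B_1)\le\epsilon\varphi(B_1+W)+\varphi(B_1-\epsilon W)+\tfrac12\beta\epsilon(1+\epsilon)|W|^2 .
\]
By the formula, $\E\varphi(B_1-\epsilon W)\le\epsilon^2I(w)$. Hence
\[
-\E\varphi(B_1+W)\le\big(\epsilon+\beta(1+\epsilon)\big)I(w)-(1+2q)\E\varphi(G)\le I(w)/q-3q\,\E\varphi(G),
\]
because $\E\varphi(G)\le0$. Now apply the formula to $\psi=-q\varphi$.
\end{proof}

We need three more standard facts. By hypercontractivity \cite{Nel}, $\|\zeta\|_4\le3\|\zeta\|_2$ on the sum of the first two Wiener chaoses. By duality, the projection onto this sum has norm at most $3$ from $L^{4/3}$ to $L^2$. Next, for $f$ with values in a Euclidean space,
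\begin{equation}\label{grad}
u\,|\nabla H_uf|^2\le3\,\big(H_u|f|^{4/3}\big)^{3/2}.
\end{equation}
This follows by duality from $\sqrt u\,\nabla H_uf(x)=\E[f(x+\sqrt uG)\otimes G]$ and $\E|AG|^4\le3|A|^4$. Finally, Borell's reverse hypercontractivity \cite{Bor} from $L^{1/2}$ to $L^0$ reads
\begin{equation}\label{borell}
\E\log M_i(t)\ge2\log\int\sqrt{\rho_i}\,d\gamma,\qquad t\le1/2.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proof}

In the first three subsections we assume that there is no independent subspace. Then $\mathcal E_0=\mathcal G$, and $Q_3(y)\ge\lambda|y|^2$ by Proposition \ref{three}. Put $t_*=1/(100m)$. Let $\mathcal L$ be the space of affine fields $\ell(x)=(b_i+A_ix)_i$ with $b\in\ker Q_1$ and $A\in\ker Q_2$. It is invariant under translations and dilations of $x$.

\subsection{A short time estimate}

\begin{proposition}\label{short}
For every $\eta>0$ there are $a_*\in(0,1/2]$ and $C_\eta\ge1$, depending only on $m,\Lambda,\eta$, with the following property. If $\rho$ is regular, $0<\bar t\le t_*$ and $a:=\E\int_0^{\bar t}|\xi_t|^2dt\le a_*$, then
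\[
\min_{\ell\in\mathcal L}\E\int_0^{\bar t}|\xi_t-\ell(B_t)|^2dt\le\eta a+C_\eta\,\delta_{1/2}/\lambda .
\]
\end{proposition}

\begin{proof}
We may assume that $\delta_{1/2}\le a$, since otherwise $\ell=0$ will do.

\smallskip
\emph{Step 1: a weight close to one.} Let $J_i=\int_0^{\bar t}|\xi_i|^2dt$ and $J=\sum J_i$. In this step, $M_i$, $L^v$ and $\Gamma$ are evaluated at $\bar t$. Since $-\E\log M_i=\E J_i/2$, Lemma \ref{neg} gives $\E M_i^{-1}\le e^{3a/2}$. Moreover $M_i^{1/2}e^{J_i/8}=L_{\bar t}^{\xi_i/2}$ has mean one. By the Cauchy--Schwarz inequality, $\E e^{J_i/16}\le(\E M_i^{-1/2})^{1/2}\le1+Ca$. Hence
\begin{equation}\label{mom}
\E J^q\le Ca,\qquad1\le q\le8.
\end{equation}
Set $F=Z_{\bar t}$ if $\s=1$, and $F=\E[Z_{1/2}|\F_{\bar t}]$ if $\s=-1$. In both cases $F\ge Z_{\bar t}$, so $\E\log F\ge-\Lambda a/2$, and $|\E F-1|\le\delta_{1/2}\le a$. As a function of $B_{\bar t}/\sqrt{\bar t}$, $\log F$ has Hessian at least $-m\bar t/(1-\bar t)$ in the first case and at least $-\bar t/(1/2-\bar t)$ in the second. Both bounds exceed $-1/32$. Lemma \ref{neg}, applied to $\log(F/\E F)$, gives $\E F^{-q}\le1+Ca$ for $q=4,8$. For these $q$,
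\[
\E(F^{-1}-1)_+^q\le\E\big[F^{-q}-1+q(F-1)\big]\le Ca .
\]
Together with \eqref{mom}, this shows that
\[
Y:=(1+J)\max(1,F^{-1})\qquad\text{satisfies}\qquad\E(Y-1)^4\le Ca.
\]
From $Z=L^ve^{-\s\Gamma}$ we get $F(1-e^{-\Gamma})\le\s(L^v-F)$, and the right side has mean at most $\delta_{1/2}$. Also $\Gamma\le(1+\Gamma)(1-e^{-\Gamma})$ and $\Gamma\le CJ$, so that $\Gamma/Y\le CF(1-e^{-\Gamma})$. Therefore
\begin{equation}\label{Delta}
\int_0^{\bar t}\Delta(t)\,dt\le C\delta_{1/2},\qquad\text{where }\Delta(t):=\E\big[Q(\xi_t)/Y\big].
\end{equation}

Let $Y_r=\E[Y|\F_r]$ and $Y_*=\sup_rY_r$. For small $a_*$ we have $Y_0\le2$. By Doob's inequality, $\E(Y_*-1)^4\le Ca$. Given $N\ge1$, let $\tau\in[0,\infty]$ be the first time at which $\E[(Y_*-1)^4|\F_r]\ge N$. Then
\begin{equation}\label{tau}
\PP(\tau\le\bar t)\le Ca/N,\qquad\E[Y_*^4|\F_r]\le16N\ \text{ on }\{r<\tau\}.
\end{equation}

\smallskip
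\emph{Step 2: the spectral gap at a fixed time.} Fix $t\le\bar t$. For $r\le t$, let
\[
g_r=H_{t-r}\big(\nabla\log H_{1-t}\rho_i\big)_i,\qquad e_r=Q^{1/2}g_r,
\]
where $Q^{1/2}$ is the square root of the operator of $Q$. We evaluate these fields and their derivatives at $B_r$. This gives bounded martingales in $r$, with $g_t=\xi_t$. Since $\nabla^{k-1}g_r$ consists of symmetric $k$-tensors on the $E_i$,
\begin{equation}\label{QK}
|\nabla^{k-1}e_r|^2=Q_k(\nabla^{k-1}g_r).
\end{equation}
Write $b_t=g_0(0)$ and $A_t=\nabla g_0(0)$. Thus $b_t+A_tB_t$ is the projection of $\xi_t$ onto the chaoses of order at most one.

For $j\ge1$, let $\tau_j$ be the minimum of $t$ and the first time at which $Y_r\ge2^j$. By the conditional Cauchy--Schwarz inequality, $|e_{\tau_j}|^2\le2^j\,\E[|e_t|^2/Y\,|\,\F_{\tau_j}]$. Hence
\[
|e_0|^2+\E\int_0^{\tau_j}|\nabla e_r|^2dr\le2^j\Delta(t).
\]
On $\{Y_*<2^j\}$ we have $\tau_j=t$. Summing with weights $4^{-j}$, we obtain
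\begin{equation}\label{first}
\E\Big[Y_*^{-2}\int_0^t|\nabla e_r|^2dr\Big]\le4\Delta(t).
\end{equation}
Furthermore, \eqref{grad} and H\"older's inequality give $t|\nabla e_0|^2\le3\Delta(t)(\E Y^2)^{1/2}$. So by \eqref{QK},
\begin{equation}\label{low}
Q_1(b_t)+tQ_2(A_t)\le C\Delta(t).
\end{equation}
In the same way, with $r'=(r+t)/2$,
\[
(t-r)|\nabla^2e_r|^2\le6\,\E\big[|\nabla e_{r'}|^{4/3}\big|\F_r\big]^{3/2}
\le6\,\E\big[Y_*^{-2}|\nabla e_{r'}|^2\big|\F_r\big]\,\E[Y_*^4|\F_r]^{1/2}.
\]
We integrate this over $r<t\wedge\tau$ and use \eqref{tau}, \eqref{first} and $|\nabla^2e_r|^2\ge\lambda|\nabla^2g_r|^2$. With two applications of It\^o's isometry, this yields
\begin{align}
\E\big[|\xi_t-b_t-A_tB_t|^2;t<\tau\big]&\le\E\int_0^{t\wedge\tau}|\nabla g_u-A_t|^2du\notag\\
&\le\E\int_0^{t\wedge\tau}(t-r)|\nabla^2g_r|^2dr\le\frac{C\sqrt N}{\lambda}\Delta(t).\label{korn}
\end{align}

\smallskip
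\emph{Step 3: the errors.} The variable $J'=\int_0^{\bar t}|b_t+A_tB_t|^2dt$ satisfies $\|J'\|_2\le3\E J'\le3a$. By \eqref{mom} and \eqref{tau},
\begin{equation}\label{rest}
\E\int_0^{\bar t}1_{\{t\ge\tau\}}|\xi_t-b_t-A_tB_t|^2dt\le2\|J+J'\|_2\,\PP(\tau\le\bar t)^{1/2}\le\frac{Ca}{\sqrt N}.
\end{equation}
Next, project the identity $\int_0^{\bar t}\ip{\xi_i}{dB}-\log M_i(\bar t)=J_i/2$ onto the first two chaoses. The two terms on the left become the stochastic integrals of the $i$-th components of $b_t+A_tB_t$ and of $b_{\bar t}+A_{\bar t}B_t$, respectively. Hence
\begin{equation}\label{const}
\int_0^{\bar t}\big(|b_t-b_{\bar t}|^2+t|A_t-A_{\bar t}|^2\big)dt\le C\|J\|_{4/3}^2\le Ca^{3/2}.
\end{equation}
Let $b$ and $A$ be the orthogonal projections of $b_{\bar t}$ and $A_{\bar t}$ onto $\ker Q_1$ and $\ker Q_2$. By \eqref{gap}, $|b_t-b|^2\le|b_t-b_{\bar t}|^2+Q_1(b_t)/\lambda$, and likewise for $A_t$. Combining \eqref{Delta} with \eqref{low}--\eqref{const}, we arrive at
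\[
\E\int_0^{\bar t}|\xi_t-b-AB_t|^2dt\le C\big(N^{-1/2}+a_*^{1/2}\big)a+C\sqrt N\,\delta_{1/2}/\lambda .
\]
It remains to choose $N$ large and $a_*$ small.
\end{proof}

\subsection{The iteration argument}
Let $\pi$ be the orthogonal projection of $\bigoplus_iL^2(E_i,\gamma)$ onto $\mathcal T$.

\begin{proposition}\label{local}
There is $\varepsilon_0=\varepsilon_0(m,\Lambda)\in(0,1)$ such that every tuple with $\varepsilon:=h(\rho,\one)<\varepsilon_0$ satisfies
\[
\varepsilon^2\le C\delta(\rho)/\lambda+C\|\pi(\sqrt\rho-\one)\|^2 .
\]
\end{proposition}

\begin{proof}
By approximation, we may assume that $\rho$ is regular. The number $\eta$ will be fixed in Step 3. Until then, the constants $C$ do not depend on it. We require that $4\varepsilon_0^2\le a_*$. Since $\int\sqrt{\rho_i}\,d\gamma=1-h(\rho_i,1)^2/2$, inequality \eqref{borell} gives
\begin{equation}\label{start}
\E\int_0^{t_*}|\xi_t|^2dt=-2\sum_i\E\log M_i(t_*)\le4\varepsilon^2\le a_*.
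\end{equation}

\smallskip
\emph{Step 1: overlapping intervals.} Let $\theta=\sqrt{1-t_*}$ and $t_k=1-\theta^k$, so that $t_2=t_*$. Write $\E_k$ for the conditional expectation given $\F_{t_k}$, and set
\[
a_k(t)=\E_k\int_{t_k}^t|\xi_r|^2dr,\qquad\bar t_k=\max\{t\in[t_k,t_{k+2}]:a_k(t)\le a_*\}.
\]
Let $\nu$ be the first $k\ge1$ for which one of the following occurs:
\[
\text{(a)}\ \ a_{k-1}(t_{k+1})>a_*,\qquad\text{(b)}\ \ a_k(t_{k+1})>a_*,\qquad\text{(c)}\ \ Z_{t_k}<1/e.
\]
If there is no such $k$, put $\nu=\infty$ and $t_\nu=1$. Then $\{k<\nu\}\in\F_{t_k}$. By \eqref{start}, $\bar t_0=t_*$. Moreover $\bar t_k\ge t_{k+1}$ if $k<\nu$, and $\bar t_k=t_{k+2}$ if $k+1<\nu$.

Given $\F_{t_k}$, the functions $\rho_i(B_{t_k}+\theta^{k/2}\,\cdot)/M_i(t_k)$ form a regular tuple. By Brownian scaling, Proposition \ref{short} provides $\ell_k\in\mathcal L$ such that
\[
\chi_k:=\E_k\int_{t_k}^{\bar t_k}|\xi_t-\ell_k(B_t)|^2dt
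\le\eta\,a_k(\bar t_k)+\frac{C_\eta}{2\lambda Z_{t_k}}\E_k\int_{t_k}^{t_k+\theta^k/2}Z_tQ(\xi_t)\,dt .
\]
We take $\ell_k$ to be the minimizer, which is $\F_{t_k}$-measurable. Put
\[
x_k=\E[\chi_k;k<\nu],\qquad\mathsf X=\sum_{k\ge0}x_k,\qquad\mathsf S=\sum_{k\ge0}\E[a_k(\bar t_k);k<\nu].
\]
Note that $\mathsf S<\infty$, because $\xi$ is bounded. Each $t$ lies in at most $C$ of the intervals $[t_k,t_k+\theta^k/2]$, and $Z_{t_k}\ge1/e$ for $k<\nu$. So \eqref{def} gives
\begin{equation}\label{X}
\mathsf X\le\eta\mathsf S+CC_\eta\,\delta(\rho)/\lambda .
\end{equation}

\smallskip
\emph{Step 2: comparison of consecutive fields.} For an $\F_{t_k}$-measurable affine field $\ell$, let
\[
\|\ell\|_k^2=\E_k\int_{t_k}^1|\ell(B_t)|^2dt=\theta^k|\ell(B_{t_k})|^2+\tfrac12\theta^{2k}|\nabla\ell|^2 .
\]
The interval $[t_k,t_{k+1}]$ contributes at least the fraction $(1-\theta)^2$ of this quantity. This has two consequences. First, $\E_k\|\ell_k\|_{k+1}^2\le\vartheta^2\|\ell_k\|_k^2$, where $\vartheta^2=1-(1-\theta)^2$. Second, on $\{k+1<\nu\}$ the interval $[t_{k+1},t_{k+2}]$ enters both $\chi_k$ and $\chi_{k+1}$, so that
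\[
(1-\theta)^2\,\E\big[\|\ell_{k+1}-\ell_k\|_{k+1}^2;k+1<\nu\big]\le2x_k+2x_{k+1}.
\]
Thus the numbers $u_k=\E[\|\ell_k\|_k^2;k<\nu]^{1/2}$ satisfy $u_{k+1}\le\vartheta u_k+C(x_k+x_{k+1})^{1/2}$. Since $\vartheta<1$ depends only on $m$, we get $\sum u_k^2\le C(u_0^2+\mathsf X)$. As $a_k(\bar t_k)\le2\chi_k+2\|\ell_k\|_k^2$, it follows that
\begin{equation}\label{S}
\mathsf S\le C(u_0^2+\mathsf X).
\end{equation}

\smallskip
\emph{Step 3: the first field.} Let $\zeta_i=\int_0^{t_*}\ip{\ell_{0,i}(B_t)}{dB_t}$. These variables lie in the first two chaoses, and $u_0\le C\|\zeta\|_2$. If $\ell_0(x)=b+Ax$, then
\[
\E[\zeta_i|B_1]=t_*\ip{b_i}{B_1}+\tfrac12t_*^2\big(\ip{A_iB_1}{B_1}-\tr A_i\big),
\]
so $\E[\zeta|B_1]\in\mathcal T$. Define $\mathcal R_i$ by
\begin{equation}\label{R}
\int_0^{t_*}\ip{\xi_i}{dB}=2\,\E\big[\sqrt{\rho_i(B_1)}-1\,\big|\,\F_{t_*}\big]+\mathcal R_i .
\end{equation}
Then $\E\mathcal R_i=h(\rho_i,1)^2$, and $\|\mathcal R_i\|_2\le4\varepsilon$ by \eqref{start}. With $M=M_i(t_*)$, the left side of \eqref{R} is at least $\log M$. By Jensen's inequality, $-\mathcal R_i\le2(\sqrt M-1)-\log M$. The last quantity is nonnegative, and its mean is at most $2\varepsilon^2$ by \eqref{start}. Therefore $\|\mathcal R_i\|_1\le5\varepsilon^2$, and by interpolation $\|\mathcal R_i\|_{4/3}\le C\varepsilon^{3/2}$.

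The vector of the left sides of \eqref{R} is at distance $\sqrt{x_0}$ from $\zeta$ in $L^2$. Taking the scalar product of \eqref{R} with $\zeta$ and using $\|\zeta_i\|_4\le3\|\zeta_i\|_2$, we find that
\[
\|\zeta\|_2\le\sqrt{x_0}+2\|\pi(\sqrt\rho-\one)\|+C\varepsilon^{3/2}.
\]
We insert this and \eqref{X} into \eqref{S}, and fix $\eta=\eta(m,\Lambda)$ so small that the term $C\eta\mathsf S$ can be absorbed. This also fixes $a_*$ and $C_\eta$, and gives
\begin{equation}\label{S2}
\mathsf S\le C\big(\delta(\rho)/\lambda+\|\pi(\sqrt\rho-\one)\|^2+\varepsilon^3\big).
\end{equation}

\smallskip
\emph{Step 4: return to the Hellinger distance.} We have
\[
\E\int_0^{t_\nu}|\xi_t|^2dt=\sum_k\E[a_k(t_{k+1});k<\nu]\le\mathsf S .
\]
If (a) occurs at $k=\nu$, then $a_{k-1}(\bar t_{k-1})=a_*$. The total probability of this is at most $\mathsf S/a_*$. On the $\F_{t_{k-1}}$-measurable event where $k-1<\nu$ and (a) fails, $\E_{k-1}a_k(t_{k+1})\le a_{k-1}(\bar t_{k-1})$. By Markov's inequality, (b) contributes at most another $\mathsf S/a_*$. Finally,
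\[
\log Z_{t_\nu}=\int_0^{t_\nu}\ip{v}{dB}-\frac12\int_0^{t_\nu}\sum c_i|\xi_i|^2dt,
\]
so (c) contributes at most $C\mathsf S$, by the inequalities of Chebyshev and Markov. Thus $\PP(\nu<\infty)\le C\mathsf S$. Lemma \ref{hell}, with $w=\xi_i$, $w'=0$ and $\tau=t_\nu$, now gives $\varepsilon^2\le C\mathsf S$. In view of \eqref{S2}, the proposition follows if $\varepsilon_0$ is small enough.
\end{proof}

\subsection{From the local to the global estimate}\label{global}
Suppose first that $h(\rho,\mathcal G)<\varepsilon_0$. The distance is attained. Indeed, if the parameters $(b,R)$ of $\sigma\in\mathcal G$ tend to infinity, then along a subsequence some $\sigma_i$ becomes asymptotically singular to $\rho_i$, and $h(\rho_i,\sigma_i)\to\sqrt2$. By the group action of Subsection \ref{extr}, we may assume that the nearest point is $\one$. Minimality gives $\pi(\sqrt\rho-\one)=0$, and Proposition \ref{local} yields \eqref{goal}.

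Now let $\rho$ be regular with $h(\rho,\mathcal G)\ge\varepsilon_0$. The tuples $\rho^t_i(x)=H_{1-t}\rho_i(\sqrt t\,x)$ form a continuous path from $\one$ to $\rho$, and $\delta(\rho^t)=\delta_t\le\delta(\rho)$ by \eqref{def}. Choose $t$ with $h(\rho^t,\mathcal G)=\varepsilon_0/2$. The previous case gives $\varepsilon_0^2\le C\delta(\rho)/\lambda$. Since $h^2\le2m$, this proves \eqref{goal} when there is no independent subspace.

\subsection{Independent subspaces}
We prove \eqref{goal} in general by induction on the number of independent subspaces, which is at most $2^m$. The point is to lose no further power of $\lambda$.

Let $K=K_S$ be an independent subspace and let $z\in K$ be a unit vector. The forms associated with the subspaces $E_i'=E_i\cap K^\perp$ are restrictions of the $Q_k$ to invariant subspaces. So they satisfy \eqref{gap} with the same $\lambda$, and there is one independent subspace fewer.

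\begin{lemma}\label{pair}
Let $\rho,\rho'$ be regular tuples on $(E_i')$ with $\rho_j=\rho_j'$ for $j\notin S$. Then $h(\rho,\rho')^2\le C(\delta(\rho)+\delta(\rho'))/\lambda$.
\end{lemma}

\begin{proof}
Suppose that $x_i\in E_i'$ and $x_j=0$ for $j\notin S$, and put $y_i=z\otimes x_i+x_i\otimes z$. Every $R\in\mathcal S$ preserves $K$, so $y\perp\ker Q_2$ by \eqref{ker}. Since $Q_2(y)=2Q(x)$ and $|y|^2=2|x|^2$, we get $Q(x)\ge\lambda|x|^2$. We apply this to $x=\xi_t-\xi_t'$, where primes refer to $\rho'$. Setting $w=\xi_i+(I-\Pi_i)v$ for a fixed $i$, we obtain
\begin{equation}\label{drift}
|v-v'|^2\le C\big(Q(\xi)+Q(\xi')\big)/\lambda,\qquad|v-w|^2\le CQ(\xi)/\lambda .
\end{equation}
The second bound holds because $\Pi_iv-\xi_i$ is linear in $\xi$ and vanishes on $\ker Q$.

Let $\tau$ be the minimum of $1$ and the first time at which $\Gamma=1$. By \eqref{def}, $\E[L_1^v(\Gamma_1\wedge1)]\le2\delta(\rho)$. Hence
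\[
\E\int_0^\tau L^v_tQ(\xi_t)\,dt\le4\delta(\rho),\qquad\E[L_\tau^v;\tau<1]\le2\delta(\rho).
\]
Apply Lemma \ref{hell} to the pairs $(w,v)$, $(v,v')$, $(v',w')$ with the times $\tau$, $\tau\wedge\tau'$, $\tau'$. By \eqref{drift}, we get $h(L_1^w,L_1^{w'})^2\le C(\delta(\rho)+\delta(\rho'))/\lambda$. By Girsanov's theorem, $\Pi_iB$ solves the same equation with Lipschitz drift under $L_1^w\,\PP$ as under $M_i(1)\,\PP$. So $\Pi_iB_1$ has density $\rho_i$ under $L_1^w\,\PP$, and likewise it has density $\rho_i'$ under $L_1^{w'}\PP$. Passing to images does not increase the Hellinger distance, and the lemma follows.
\end{proof}

\begin{lemma}\label{amgm}
For positive numbers $(x_i)_{i\in S}$ and $x=\prod_{i\in S}x_i^{c_i}$,
\[
\max_{i\in S}(\sqrt{x_i}-\sqrt x)^2\le\frac C\lambda\,\s\Big(\sum_{i\in S}c_ix_i-x\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $|S|\ge2$. For $i\in S$, the vector with $z$ in place $i$ and zeros elsewhere has squared distance at least $1/2$ from $\ker Q_1$. Thus $|c_i(1-c_i)|\ge\lambda/2$, and $|c_i|\ge\lambda/C$. For weights $\alpha_i\ge0$ of sum one, the arithmetic-geometric mean inequality for the $\sqrt{y_i}$ gives Aldaz's refinement \cite{Al},
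\[
\sum\alpha_iy_i-\prod y_i^{\alpha_i}\ge\sum_{i<j}\alpha_i\alpha_j(\sqrt{y_i}-\sqrt{y_j})^2 .
\]
If $\s=1$, take $\alpha_i=c_i$. One weight is at least $1/m$, and $x$ lies between the smallest and the largest $x_i$, so the claim follows.

If $\s=-1$, the condition $Q\ge0$ on multiples of $z$ forces exactly one $c_i$ with $i\in S$ to be positive, say $c_1$. Then $x_1$ is the geometric mean of $x$ and the other $x_j$, with weights $1/c_1$ and $|c_j|/c_1$. Hence $x-\sum c_ix_i\ge\sum_{j\ne1}(|c_j|/c_1)(\sqrt{x_j}-\sqrt x)^2$, and $x_1$ lies between the extremes of $x$ and these $x_j$.
\end{proof}

Let now $\rho$ be a regular tuple on $(E_i)$. We may assume that $\delta(\rho)\le1/2$. For $\omega\in K$, $y\in K^\perp$ and $i\in S$, write $\rho_i(\omega+y)=\mu_i(\omega)\rho_i^\omega(y)$, where $\mu_i$ is the marginal density on $K$. Put $\rho_j^\omega=\rho_j$ for $j\notin S$, and $\mu=\prod_{i\in S}\mu_i^{c_i}$. By Fubini's theorem,
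\[
\delta(\rho)=\s\Big(1-\int\mu\,d\gamma\Big)+\int\delta(\rho^\omega)\mu(\omega)\,d\gamma(\omega),
\]
and both terms are nonnegative. Let $\hat\mu=\mu/\int\mu\,d\gamma$. Integrating Lemma \ref{amgm} gives
\[
h(\mu_i,\hat\mu)^2\le4\|\sqrt{\mu_i}-\sqrt\mu\|_2^2\le C\delta(\rho)/\lambda .
\]
Moreover $\int\delta(\rho^\omega)\hat\mu\,d\gamma\le2\delta(\rho)$, so $\delta(\rho^{\omega_0})\le2\delta(\rho)$ for some $\omega_0$. By induction, there is $\sigma'$ in the class $\mathcal E_0$ of $(E_i')$ with $h(\rho^{\omega_0},\sigma')^2\le C\delta(\rho)/\lambda$. Lemma \ref{pair}, applied to $\rho^\omega$ and $\rho^{\omega_0}$, then gives
\[
\int h(\rho^\omega,\sigma')^2\,\hat\mu(\omega)\,d\gamma(\omega)\le C\delta(\rho)/\lambda .
\]
Set $\sigma_i=\hat\mu\sigma_i'$ for $i\in S$ and $\sigma_j=\sigma_j'$ otherwise. Then $\sigma\in\mathcal E_0$, and $h(\rho,\sigma)^2\le C\delta(\rho)/\lambda$ by the triangle inequality. This proves \eqref{goal}.

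\subsection{The upper bound}\label{upper}
Here the implied constants may depend on $T$ and $P$. On $m$-tuples of mean zero functions, consider
\[
\mathcal Q(\varphi)=\s\Big(\sum c_i\|\varphi_i\|_2^2-\Big\|\sum c_i\varphi_i\Big\|_2^2\Big).
\]
The Hermite decomposition identifies $\mathcal Q$ with $\bigoplus_{k\ge1}Q_k$. So there is a unit vector $\varphi\perp\ker\mathcal Q$ with $\mathcal Q(\varphi)=\lambda(T,P)$.

Let $\sigma\in\mathcal E_0$ satisfy $h(\sigma,\one)=O(\varepsilon)$. By taking marginals, we see that every factor in \eqref{E0} is within $O(\varepsilon)$ of $1$, and that the Gaussian parameters are $O(\varepsilon)$. Expand the product of the square roots of these independent factors. Up to $O(\varepsilon^2)$ in $L^2$, the difference $\sqrt\sigma-\one$ is a sum of an element of $\mathcal T$ and of terms $(1_{\{i\in S\}}\psi_S)_i$, where $\psi_S$ has mean zero on $K_S$. All of these lie in $\ker\mathcal Q$. Thus $\ip{\sqrt\sigma-\one}{\varphi}=O(\varepsilon^2)$.

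Take $\psi$ bounded, of mean zero and close to $\varphi$ in $L^2$, and let $\rho=\one+\varepsilon\psi$. Then
\[
\delta(\rho)=\tfrac12\varepsilon^2\mathcal Q(\psi)+O(\varepsilon^3),\qquad
h(\rho,\mathcal E)=h(\rho,\mathcal E_0)\ge\tfrac12\varepsilon\ip{\psi}{\varphi}-O(\varepsilon^2).
\]
Letting $\varepsilon\to0$ and then $\psi\to\varphi$, we get $\kappa(T,P)\le2\lambda(T,P)$. The same tuples show that the power $2$ is optimal. The proof of Theorem \ref{main} is complete.\qed

\section{Applications of Theorem \ref{main}}\label{appl}

\subsection{Gaussian hypercontractivity}
Let $(P_t)$ be the Ornstein--Uhlenbeck semigroup and let $q'=q/(q-1)$. In this subsection, norms are taken with respect to $\gamma$.

\begin{corollary}\label{hyper}
Let $t>0$ and $p,q\notin\{0,1\}$ satisfy $p-1=e^{-2t}(q-1)$. For every $n$ and every $f\ge0$ on $\R^n$ with $\|f\|_p=1$,
\[
\big|1-\|P_tf\|_q\big|\ge c\,\frac{e^{-2t}(1-e^{-2t})}{(pq')^2}\inf_{b\in\R^n}\big\|f^{p/2}-e^{\ip{b}{x}-|b|^2}\big\|_2^2 .
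\]
The constant $c>0$ is universal if $p,q>1$. If $p,q<1$, it depends only on a lower bound for $|p|$ and $|q'|$.
\end{corollary}

\begin{proof}
Use Example \ref{two} with $r=e^{-t}$, $p_1=p$ and $p_2=q'$. There is no independent subspace and $\ker Q_2=\{0\}$. So the first component of a tuple in $\mathcal E_0$ has the form $e^{2\ip{b}{x}-2|b|^2}$. By \eqref{goal}, the right side is a lower bound for $\s(1-\int gP_tf\,d\gamma)$ whenever $g>0$ and $\|g\|_{q'}=1$. Now optimize over $g$.
\end{proof}

For $p=2$, dividing by $t$ and letting $t\to0$ recovers, for nonnegative functions, the dimension-free stability of the logarithmic Sobolev inequality proved in \cite{DEFFL}.

\subsection{Convolution inequalities}

\begin{proof}[Proof of Theorem \ref{young}]
Note that $d_1+d_2+d_3=1$. The matrix $\Theta=\s({\rm diag}(d)-dd^*)$ has zero row sums and diagonal entries $w_i=\s c_id_i>0$, and its principal $2\times2$ minors equal $d_1d_2d_3>0$. So $\Theta\otimes I_n$ is the covariance of a centered Gaussian vector $(Y_1,Y_2,Y_3)$ with $Y_1+Y_2+Y_3=0$. Since
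\[
\s\big({\rm diag}(w_i/c_i)-\Theta\big)=dd^*\ge0,
\]
Theorem \ref{main} applies to $X_i=Y_i/\sqrt{w_i}$ and $p_i=1/c_i$, and the matrix of $Q_1$ has rank one when $n=1$.

On the plane $y_1+y_2+y_3=0$, we have $\Theta\,{\rm diag}(\s/d_i)\,y=y$. The inverse of $\Theta$ is therefore given there by the form $\sum\s y_i^2/d_i=\sum c_iy_i^2/w_i$. Let $\phi_i$ be the density of $Y_i$. Comparing normalizations, we see that $(Y_1,Y_2)$ has the density
\[
\mathsf A^{-n}\phi_1(x)^{c_1}\phi_2(y)^{c_2}\phi_3(x+y)^{c_3}.
\]
After a reflection of $g_3$, the left side in Theorem \ref{young} is thus the deficit of the tuple $(g_i/\phi_i)$.

Here $E_i=l_i\otimes\R^n$ for three distinct lines $l_i\subset\R^2$, and $\sum c_i\Pi_i=I$. There is no independent subspace, since no line is equal or orthogonal to each of three distinct lines. The matrices that commute with all $\Pi_i$ are those of the form $I_2\otimes R$. Hence $\mathcal E_0=\mathcal G$ is the Gaussian family in the statement. By Remark \ref{tensor}, $\lambda$ can be chosen independent of $n$, and \eqref{goal} finishes the proof.
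\end{proof}

\subsection{An entropy inequality}
It is classical that the sharp Young inequality degenerates to the Shannon--Stam inequality \cite{Lieb}. In this limit the deficit and $\lambda$ vanish at the same rate, so the remainder term survives.

\begin{proof}[Proof of Theorem \ref{epi}]
Put $\beta=1-\alpha$. In the previous proof take $d_1=\alpha t$, $d_2=\beta t$ and $c_3=t$, and let $t\downarrow0$. Since $m=3$ and $\Lambda=1$, the constant in \eqref{goal} is universal.

Each $Q_k$ is a $3\times3$ matrix tensored with an identity. This matrix has diagonal entries $w_i$ and off-diagonal entries $-c_ic_j(-d_id_j/\sqrt{w_iw_j})^k$. For $k=1$ it has rank one and trace $2t+O(t^2)$. Furthermore,
\begin{align*}
Q_2/t&\to\alpha(y_1-y_3)^2+\beta(y_2-y_3)^2,\\
Q_3/t&\to\alpha y_1^2+\beta y_2^2+y_3^2+2(\alpha^{3/2}y_1+\beta^{3/2}y_2)y_3 .
\end{align*}
The vector $(1,1,1)$ lies in the kernel of $Q_2$ for every $t$, by \eqref{ker}. The other two eigenvalues of the first limit have sum $2$ and product $3\alpha\beta$. The second limit has determinant $2\alpha^2\beta^2$, and its principal $2\times2$ minors have sum $4\alpha\beta$, so its least eigenvalue is at least $\alpha\beta/2$. Consequently,
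\begin{equation}\label{lim}
\liminf_{t\to0}\lambda(T,P)/t\ge\alpha\beta/2 .
\end{equation}

Let $g_1,g_2,g_3$ be the densities of $X'=\sqrt\alpha X$, $Y'=\sqrt\beta Y$ and $X'+Y'$. The double integral in Theorem \ref{young} equals
\[
\E\exp\big(t\,[\log g_3(X'+Y')-\alpha\log g_1(X')-\beta\log g_2(Y')]\big).
\]
By Jensen's inequality and $1-x\le-\log x$, the deficit satisfies
\[
\delta\le t\big(\mathcal H(X'+Y')-\alpha\mathcal H(X')-\beta\mathcal H(Y')\big)+n\log\mathsf A .
\]
We have $\mathcal H(X')=\mathcal H(X)+\frac n2\log\alpha$, similarly for $Y'$, and $\log\mathsf A=\frac t2(\alpha\log\alpha+\beta\log\beta)+O(t^2)$. Hence $\limsup_{t\to0}\delta/t$ is at most the left side in Theorem \ref{epi}.

After undoing the dilations, the Gaussian laws to which \eqref{goal} compares $f$ and $g$ have covariances $c_1t\Sigma$ and $c_2t\Sigma$. Since $c_1/c_2\to1$ with $n$ fixed, replacing the second covariance by the first changes the Hellinger distance by $o(1)$, uniformly in $\Sigma$. The theorem now follows from \eqref{goal} and \eqref{lim}.
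\end{proof}

\end{document}
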